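\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Population recovery at every deletion rate\\ for strings without long repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{population recovery from the deletion channel}, an unknown distribution is supported on $\ell$ strings in $\zo^n$. A sample is obtained by drawing a string and deleting each of its bits independently with probability $\delta$, and the goal is to learn the distribution. Trace reconstruction is the case $\ell=1$. For arbitrary strings the number of samples must grow exponentially with $\ell$, while for uniformly random strings and constant $\delta$ polynomial time suffices.

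This paper considers strings that are adversarial apart from one deterministic restriction: no block occurs $E$ times in a row.

Our main result is an algorithm that, for every $\delta<1$, learns the distribution to error $\eps$ with $(n\ell/(1-\delta))^{O(k)}/\eps^2$ time and samples, where
\[
k=E\cdot(\log 2\ell)^4\cdot 2^{O(\sqrt{\log n\log\log n})}.
\]
The dependence on $\ell$ is quasipolynomial. Neither the factor $E$ nor a factor $2^{\Omega(\sqrt{\log n})}$ can be avoided by an algorithm that works at every deletion rate. In the smoothed model with perturbation rate $\sigma$ we obtain $k=\sigma^{-1}\mathrm{polylog}(n\ell)$ for populations and $k=\sigma^{-1/2}\mathrm{polylog}(n)$ for one string, again for every $\delta$.

Our approach is to show that the vectors of short subsequence counts of such strings are linearly independent and well conditioned.
\end{abstract}

\section{Introduction}

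The \emph{deletion channel} erases each bit of a string independently with probability $\delta$ and outputs the remaining bits, without their positions. The output is called a \emph{trace}. In \emph{trace reconstruction} we receive independent traces of one unknown string $x\in\zo^n$ and must find $x$. In \emph{population recovery} each trace comes from a fresh draw of an unknown distribution $\calD$ on at most $\ell$ strings, and we must learn $\calD$. Throughout we write $\rho=1-\delta$.

Recent work has given quasipolynomial algorithms for one string when $\rho$ is not too small. Much less is known when there are many strings, or when almost every bit is deleted. Below we recall the known bounds.

\subsection{Prior work: One string, many strings, and decks}

For one arbitrary string, Burudgunte, Valiant and Wang \cite{BVW26} showed that $\exp(\rho^{-7/3}\mathrm{polylog}\,n)$ traces suffice. This was improved to $\exp(\rho^{-1}(\log n)^{3+o(1)})$ traces and time in \cite{OAI26a}, and $n^{\Omega(\log\log n)}$ traces are necessary for constant $\delta$ \cite{OAI26b}. Chen, De, Lee, Servedio and Sinha \cite{CDLSS21} introduced the \emph{smoothed} model, in which each bit of an arbitrary string is replaced by a uniform bit with probability $\sigma$. Their algorithm takes time $n^{O(\log(2/\rho)/(\sigma\rho))}$. All of these upper bounds are at least exponential in $1/\rho$.

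Population recovery from the deletion channel was introduced by Ban, Chen, Freilich, Servedio and Sinha \cite{BCFSS19}. They proved that $n^{\Omega(\ell)}$ samples are necessary for constant $\delta$ and $\ell\le n^{0.499}$. Narayanan \cite{Nar21} gave an upper bound of $\exp(\tilde O(n^{1/3})\ell^2)$ samples for constant $\delta$. When the strings are uniformly random and $\delta$ is constant, Ban, Chen, Servedio and Sinha \cite{BCSS19} gave a polynomial-time algorithm.

When $\rho$ is very small, traces reveal little beyond the \emph{$k$-deck}, the multiset of length-$k$ subsequences \cite{Kal73}. Every string is determined by its $O(\sqrt n)$-deck \cite{KR97,FK00}; see also \cite{Sco97}. Dud\'ik and Schulman \cite{DS03} showed that $k\ge2^{\Omega(\sqrt{\log n})}$ is sometimes necessary. Bounds for several restricted classes of strings appear in \cite{AAH26}.

\subsection{This work: Strings without long repetitions}

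A string is \emph{$E$-power-free} if it has no contiguous subword $v^E$ with $v$ nonempty. The hard populations of \cite{BCFSS19} contain very long runs of zeros. Our main theorem shows that once long repetitions are excluded, the exponential dependence on $\ell$ disappears at every deletion rate. We write $\Gamma$ for a quantity of the form $2^{O(\sqrt{\log n\log\log n})}$; the implied constant is absolute and may change between occurrences.

\begin{theorem}[Population recovery for power-free strings]\label{thm:main}
Let $0<\delta,\eps,\tau<1$. There is an algorithm with the following guarantee. Given traces from a distribution $\calD$ supported on at most $\ell$ strings in $\zo^n$, each of them $E$-power-free, it outputs with probability at least $1-\tau$ a list of strings and weights $\hat\calD$ with $\sum_x|\calD(x)-\hat\calD(x)|\le\eps$. Its running time and number of traces are
\begin{equation}\label{eq:cost}
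(n\ell/\rho)^{O(k)}\,\eps^{-2}\log(2/\tau),
\end{equation}
where $k=E\cdot(\log2\ell)^4\cdot\Gamma$.
\end{theorem}

In particular, $\exp(n^{o(1)})$ time suffices for constant $\eps$ and $\tau$ whenever $E$, $\log\ell$ and $\log(1/\rho)$ are all $n^{o(1)}$. For smoothed strings the factor $\Gamma$ can be removed.

\begin{theorem}[Smoothed recovery at every deletion rate]\label{thm:smooth}
Let $0<\sigma\le1$ and $0<\eta<1$.
\begin{enumerate}
\item[(a)] Let $x^1,\dots,x^\ell$ be independent $\sigma$-perturbations of arbitrary strings in $\zo^n$. With probability at least $1-\eta$, every distribution on them can be recovered as in Theorem~\ref{thm:main}, at cost \eqref{eq:cost} with $k=O(\sigma^{-1}\log^5(n\ell/\eta))$.
\item[(b)] Let $x$ be a $\sigma$-perturbation of an arbitrary string in $\zo^n$. With probability at least $1-\eta$, the string $x$ can be reconstructed with success probability $1-\tau$ using $(n/\rho)^{O(k)}\log(2/\tau)$ time and traces, where $k=O(\sigma^{-1/2}\log^5(n/\eta))$.
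\end{enumerate}
\end{theorem}

The authors of \cite{CDLSS21} asked for smoothed bounds that interpolate between the worst case and the average case. Part (b) gives such a bound for very high deletion rates. It is quasipolynomial for constant $\sigma$ and $\rho\ge1/\mathrm{poly}(n)$, and at $\sigma=1/n$ it matches the bound $\exp(\tilde O(\sqrt n))$ that follows from \cite{KR97}.

Finally, the exponent in Theorem~\ref{thm:main} is close to the truth.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\rho=1/(2n)$, $\eps=1/2$ and $\tau=1/3$. Any algorithm for the task in Theorem~\ref{thm:main} needs
\begin{enumerate}
\item[(a)] $\Omega(2^E)$ traces if $5\le E\le n$ and $\ell\ge E$;
\item[(b)] $2^{2^{\Omega(\sqrt{\log n})}}$ traces if $E\ge40$, even for $\ell=1$.
\end{enumerate}
\end{theorem}

\subsection{Techniques}

We first explain why earlier methods do not seem to give Theorem~\ref{thm:main}.

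\head{Worst-case algorithms.} These bound a generating function from below using complex analysis. They lose a factor $1/\rho$ in the exponent when passing from the source string to its traces. The arguments for populations also apply to strings with long runs, so they cannot avoid the $n^{\Omega(\ell)}$ lower bound.

\head{Smoothed and average-case algorithms.} The algorithm of \cite{CDLSS21} relies on all subwords of length $O(\log n/\sigma)$ being distinct, and that of \cite{BCSS19} on traces of different strings being easy to tell apart. Power-free strings need not have either property. For example, the Thue--Morse word of length $n$ repeats subwords of length $\Omega(n)$, and two members of a power-free population may differ in a single bit.

\subsection{Our approach: Linear independence of signatures}

Let $\binom uw$ be the number of occurrences of $w$ as a subsequence of $u$. The \emph{$k$-signature} of $u$ is the vector $S_k(u)=\big(\binom uw\big)_{|w|\le k}$. Its expectation under $\calD$ is easy to estimate at any deletion rate.

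\begin{definition}
A set $\calY$ of strings is \emph{$k$-spread} if distinct members have distinct $k$-signatures, and the $k$-signatures of every nonempty $Y\subseteq\calY$ span a real vector space of dimension greater than $|Y|/3$.
\end{definition}

The \emph{candidates} of $\calD$ are the empty string and all strings $v0$ and $v1$, where $v$ is a proper prefix of a string in the support of $\calD$. There are at most $2n\ell+1$ candidates.

\begin{lemma}[Recovering a spread population]\label{lem:alg}
If the candidates of $\calD$ form a $k_0$-spread set, then $\calD$ can be recovered as in Theorem~\ref{thm:main}, at cost \eqref{eq:cost} with $k=O(k_0\log(n\ell))$.
\end{lemma}

\begin{theorem}[Power-free strings are spread]\label{thm:spread}
Let $N\ge2$. Every set of at most $N$ strings of length at most $n$, each $E$-power-free, is $k_0$-spread for $k_0=E\cdot\log^3N\cdot\Gamma$.
\end{theorem}

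Candidates are $(E+1)$-power-free, so these two results together prove Theorem~\ref{thm:main}.

To prove Lemma~\ref{lem:alg} we turn the rank condition into a linear combination of subsequence counts that isolates any given candidate. The algorithm then grows prefixes by branching and pruning, as in \cite{CDLSS21}, and estimates the weight of a prefix by a regularized Christoffel function.

Theorem~\ref{thm:spread} is the main step. We stamp each bit with its position modulo a random prime $q$, and reduce the signature of the stamped string modulo $2$. The result is an element of a finite group, which we call the \emph{state}. A $q$-adic argument shows that strings with distinct states have signatures of large rank.

It remains to show that the states of the prefixes of a string rarely repeat. Suppose they rarely repeat within distance $m$. An entropy argument then shows that a slightly higher-order state predicts the next $m$ bits of the string at most positions. Two positions with the same state must therefore begin the same subword and be congruent modulo $q$. A power-free string has few nearby occurrences of a subword, so this is unlikely for random $q$. We conclude that states rarely repeat within distance $mL/4$, where $L$ is far larger than the factor by which the order grew. The same prime serves at every scale, so its cost is paid only once.

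Several ingredients are borrowed. Counting positions modulo a prime goes back to Robson \cite{Rob89} and Scott \cite{Sco97}. The algebra of signatures is that of the Magnus expansion and the infiltration product \cite{CFL58}, and the $q$-adic approximation is Mahler's expansion. Our entropy argument adapts the random walk proof of the Moore bound for irregular graphs \cite{AHL02}. We also use heavy paths \cite{ST83} and modulus-amplifying polynomials \cite{Toda91,BT94}. Theorem~\ref{thm:lower}(a) uses strings with a single one, as in \cite{BCFSS19}, and part (b) is a power-free version of the construction in \cite{DS03}.

\subsection{Discussion and future work}

We do not resolve the $k$-deck problem for arbitrary strings. States do repeat inside a long repetition, and our induction breaks down there. For populations Theorem~\ref{thm:lower}(a) shows that this obstacle is real, but for a single string it may not be. Is every string determined by its $n^{o(1)}$-deck?

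Our lower bounds concern very small $\rho$. For constant $\delta$ and $\ell=1$, the bounds of \cite{BVW26,OAI26a} are better than Theorem~\ref{thm:main}. Can power-free populations be recovered in time quasipolynomial in both $n$ and $\ell$ when $\delta$ is constant?

\section{Preliminaries}

\noindent{\bf Notation.} Strings are indexed from $0$, and $u[a:b]=(u_a,\dots,u_{b-1})$. Subwords are contiguous. We write $\log$ for the logarithm to base $2$ and assume $n\ge2$. The algorithm knows all parameters, including $\delta$, and running time counts arithmetic operations.

\head{Traces.} If $y$ is a trace of $x\in\zo^n$, then
\begin{equation}\label{eq:trace}
\Pr[y=w]=\rho^{|w|}\delta^{n-|w|}\binom xw
\qquad\text{and}\qquad
\E\binom yw=\rho^{|w|}\binom xw .
\end{equation}

\head{Statistics.} A \emph{statistic} of degree at most $k$ is a function $F(u)=\sum_{|w|\le k}c_w\binom uw$. We write $\|F\|=\sum_w|c_w|$, and call $F$ an \emph{integer statistic} if every $c_w$ is an integer. The following facts hold over any finite alphabet.

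\begin{itemize}
\item[(F1)] \emph{Products.} The function $\binom uv\binom uw$ is an integer statistic of degree at most $|v|+|w|$ and norm at most $3^{|v|+|w|}$. To see this, classify a pair of occurrences by the union of their positions, recording for each position whether it is used by the first occurrence, the second, or both.

\item[(F2)] \emph{Sums.} For each letter $a$ we have $\sum_{t<|u|}\binom{u[0:t]}{w}\mathbf 1[u_t=a]=\binom{u}{wa}$.

\item[(F3)] \emph{Concatenation.} Regard the letters as noncommuting variables and discard monomials of degree greater than $k$. Then $S_k(u)=\prod_i(1+u_i)$. Hence $S_k(uv)=S_k(u)S_k(v)$, and signatures are invertible, also modulo $2$. Distinct strings of length at most $k$ have distinct $k$-signatures modulo $2$, because the longer one (either, if the lengths agree) occurs once in itself and never in the other.

\item[(F4)] \emph{Interpolation.} On a set of at most $2^\lambda$ strings, every $\mathbb F_2$-valued function of $S_k(u)\bmod2$ agrees modulo $2$ with an integer statistic of degree at most $k\lambda$.
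\end{itemize}

By (F1), to prove (F4) it is enough to show that every function $f$ on a nonempty set $P\subseteq\mathbb F_2^D$ is a polynomial of degree at most $\log|P|$. We use induction on $D$. Split $P$ into $P_0,P_1$ by its last coordinate $z$, replacing $z$ by $1+z$ if needed so that $|P_1|\le|P|/2$. Using the other coordinates, let $g$ interpolate $f$ on $P_0$ and let $h$ interpolate $f-g$ on $P_1$. Then $f=g+zh$ on $P$, as required.

\head{States and loops.} Fix a prime $q$. The \emph{stamped} string $\tilde u$ has letters $(u_i,\,i\bmod q)$. For $k\ge1$ the \emph{level-$k$ state} of $u$ is $Z_k(u)=S_k(\tilde u)\bmod2$. It has two basic properties.

\begin{itemize}
\item[(Z1)] The state determines $|u|\bmod q$. Indeed, it gives the parity of the number of positions in each residue class, and $|u|\bmod q$ is the number of classes whose parity differs from that of the class $q-1$.

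\item[(Z2)] If $Z_k(u)=Z_k(u')$, then $Z_k(uv)=Z_k(u'v')$ if and only if $Z_k(v)=Z_k(v')$. This follows from (F3), since by (Z1) the stamps of $v$ and $v'$ are shifted by the same amount.
\end{itemize}

The \emph{points} of $u$ are $0,1,\dots,|u|$, and the state at point $t$ is $Z_k(u[0:t])$. A \emph{$k$-loop} is a pair of points $s<s'$ with the same level-$k$ state. It has \emph{length} $s'-s$ and \emph{covers} the points $s,\dots,s'$. By (Z2), whether $(s,s')$ is a $k$-loop depends only on the subword $u[s:s']$. A $k$-loop is also a $k'$-loop for every $k'\le k$.

\section{Recovering a spread population: Proof of Lemma~\ref{lem:alg}}

The algorithm rests on the following claim.

\begin{claim}[Isolation]\label{clm:iso}
Let $\calY$ be a $k_0$-spread set of at most $N$ strings of length at most $n$, where $N\ge2$. Put $s=\lceil6\ln N\rceil$ and $k=2k_0s$. For each $u\in\calY$ there is a statistic $F$ of degree at most $k$, with $\|F\|\le(nN)^{O(k)}$, such that $F(u)=1$ and $F$ vanishes on $\calY\setminus\{u\}$.
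\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:alg} assuming Claim~\ref{clm:iso}]
Apply the claim to the candidates with $N=2n\ell+1$, and let $B=(nN)^{O(k)}$ be its norm bound. Let $p(v)$ be the probability that $x\sim\calD$ has prefix $v$, and define
\[
M=\sum_v p(v)\,S_k(v)S_k(v)^{\top}=\E_{x\sim\calD}\sum_{t=0}^nS_k(x[0:t])\,S_k(x[0:t])^{\top}.
\]
By (F1) and (F2), each entry of $M$ is the expectation of a known statistic of degree at most $2k+1$ and norm at most $3^{2k+1}$. By \eqref{eq:trace}, it has an unbiased estimator from one trace that is bounded by $(3n/\rho)^{2k+1}$.

Put $\theta=\eps/(2\ell)$ and $\xi=\theta/(3B^2)$. The matrix has fewer than $2^{k+1}$ rows. By Hoeffding's inequality, \eqref{eq:cost} traces give a symmetric estimate $\hat M$ that, with probability at least $1-\tau$, is within $\xi$ of $M$ in operator norm. Assume this happens. Then $M'=\hat M+2\xi I$ satisfies $M+\xi I\preceq M'\preceq M+3\xi I$. Define
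\[
\Lambda(v)=\min\big\{f^{\top}M'f:\ \langle f,S_k(v)\rangle=1\big\}=\big(S_k(v)^{\top}(M')^{-1}S_k(v)\big)^{-1}.
\]
Every feasible $f$ has $f^\top Mf\ge p(v)$. If $v$ is a candidate, the coefficient vector of its isolating statistic is feasible and has $f^\top Mf=p(v)$, because every string of positive weight $p$ is a candidate. Hence
\[
p(v)\le\Lambda(v)\le p(v)+\theta\qquad\text{for every candidate }v .
\]

The algorithm starts from the empty string. For $n$ rounds, it replaces each surviving string $v$ by those of $v0,v1$ for which $\Lambda\ge2\theta$. By induction every survivor has $p(v)\ge\theta$. So only candidates are ever tested, and there are at most $\ell$ survivors in each round. (The algorithm halts if it finds more.) Every string with $p(v)\ge2\theta$ survives. Output the final survivors with weights $\Lambda(v)$. They lie in the support of $\calD$, and each member of the support contributes error at most $2\theta$. The total error is at most $\eps$, and the running time is as claimed.
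\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:iso}]
Signatures in this proof have order $k_0$. Their Euclidean length is at most $A=(n+1)^{k_0}$.

We first show that every nonempty $Y\subseteq\calY$ has a subset $C$ with $|C|>|Y|/6$ and the following property. For each $v\in C$ there is a statistic $f_v$ of degree at most $k_0$ and norm at most $2^{k_0}A$ that equals $1$ at $v$ and vanishes on $C\setminus\{v\}$.

Let $r>|Y|/3$ be the rank of the signatures of $Y$. Let $V_j$ be the largest volume of a parallelepiped spanned by $j$ of them, with $V_0=1$. Then $V_j\le A^j$. Also $V_r\ge1$, since Gram determinants are integers. Put $j_0=\lceil r/2\rceil$. The ratios $V_j/V_{j-1}$ for $j_0\le j\le r$ are at least $j_0$ in number, and their product is at least $A^{-(j_0-1)}$. So one of them is at least $1/A$. Let $C$ attain $V_j$ for this $j$. Each signature in $C$ is at distance at least $V_j/V_{j-1}\ge1/A$ from the span of the others. The dual vectors therefore have Euclidean length at most $A$, which gives the $f_v$.

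Removing such sets repeatedly partitions $\calY$ into at most $s$ classes. For each class $C$ we construct a statistic of degree at most $2k_0$ and norm $N^{O(1)}n^{O(k_0)}$ that equals $1$ at $u$ and vanishes on $C\setminus\{u\}$. By (F1), the product of these statistics is the required $F$.

If $u\in C$, take $f_u$. Otherwise let $f_*=1-\sum_{v\in C}f_v$, which vanishes on $C$. The values of $f_*$ and the $f_v$ at $u$ sum to $1$, so one of them has absolute value at least $1/(N+1)$. If it is $f_*$, rescale $f_*$. If it is $f_v$, choose $|w|\le k_0$ with $\binom uw\ne\binom vw$, and rescale $f_v\cdot\big(\binom{\cdot}{w}-\binom vw\big)$. The second factor vanishes at $v$ and is a nonzero integer at $u$.
\end{proof}

\section{From states to ranks: Proof of Theorem~\ref{thm:spread}}

The main ingredient is the following theorem, proved in Section~\ref{sec:loops}.

\begin{theorem}[Most states are distinct]\label{thm:states}
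Let $N\ge2$. There are $Q=E\cdot\log N\cdot\Gamma$ and $k=\Gamma$ with the following property. For every nonempty set $Y$ of at most $N$ strings of length at most $n$, each $E$-power-free, there is a prime $q\le2Q$ for which more than $2|Y|/3$ members of $Y$ have pairwise distinct level-$k$ states.
\end{theorem}

The next lemma removes the stamps.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $N\ge2$ and $1\le r\le N$. Suppose $r$ strings of length at most $n$ have distinct level-$k$ states for the prime $q$. Then their $k_0$-signatures have rank greater than $r/2$, where $k_0=O(qk^2\log^2N\log n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:spread} assuming Theorem~\ref{thm:states} and Lemma~\ref{lem:transfer}]
Applying the two results to a nonempty subset $Y$ gives rank greater than $|Y|/3$ at order $E\cdot\log^3N\cdot\Gamma$. When $|Y|=2$ they give $r=2$ and hence rank $2$, so the two signatures are distinct.
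\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $k'=k\lceil\log N\rceil$. By (F4) over the stamped alphabet, the functions $u\mapsto\binom{\tilde u}{w}$ with $|w|\le k'$ span, modulo $2$, all functions on the $r$ strings. So $r$ of them are the columns of an $r\times r$ integer matrix $W$ of odd determinant. We have $|\det W|\le(rn^{k'})^r$. Choose an integer $e=O(k'\log n)$ with $2^{e/2}>rn^{k'}$.

We claim that $\binom{\tilde u}{w}$ agrees modulo $q^e$ with an integer statistic of $u$ of degree at most $|w|qe$. Let $\Delta$ be the forward difference operator, and let $\phi:\mathbb Z\to\mathbb Z$ have period $q$. Modulo $q$ we have $\Delta^q\phi(t)\equiv\phi(t+q)-\phi(t)=0$. The function $\Delta^q\phi/q$ again has period $q$, so $\Delta^{qe}\phi\equiv0\pmod{q^e}$. Newton's formula gives
\[
\phi(t)\equiv\sum_{j<qe}\Delta^j\phi(0)\binom tj\pmod{q^e}\qquad(t\ge0).
\]
Since $\binom{|u|}{j}=\sum_{|v|=j}\binom uv$, the indicator of $|u|\equiv b\pmod q$ agrees modulo $q^e$ with an integer statistic of degree less than $qe$. Now
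\[
\binom{\tilde u}{w\,(a,b)}=\sum_{t<|u|}\binom{\tilde u[0:t]}{w}\,\mathbf 1[t\equiv b\bmod q]\;\mathbf 1[u_t=a],
\]
and the claim follows by induction on $|w|$ from (F1) and (F2).

Thus $W=W'+q^eW''$, where $W''$ is an integer matrix and the columns of $W'$ are values of integer statistics of degree at most $k_0=k'qe$. Suppose $W'$ has rank at most $r/2$. Expand $\det W$ multilinearly in the columns. Every nonzero term takes at least $r/2$ columns from $q^eW''$, so $q^{e\lceil r/2\rceil}$ divides $\det W$. This contradicts $0<|\det W|<2^{er/2}$.
\end{proof}

\section{Loops are rare: Proof of Theorem~\ref{thm:states}}\label{sec:loops}

Throughout this section $\lambda=\lceil\log(2n+2)\rceil$. The prime $q$ is chosen uniformly from the $P$ primes in $(Q,2Q]$, where $Q$ will be fixed in Section~\ref{sec:outline}. The induction hypothesis is the following.

\begin{definition}
Property $H(m,k,\gamma)$ holds if, for every $E$-power-free string $u$ of length at most $n$ and every point $d$ of $u$,
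\[
\Pr_q\big[\text{some $k$-loop of $u$ of length at most $m$ covers $d$}\big]\le\gamma .
\]
\end{definition}

\subsection{Outline of the proof}\label{sec:outline}

We prove two lemmas. The first says that if loops are rare, then most members of any list of strings have different states from the point where they branch. It is important that the failure probability grows only logarithmically with the size of the list.

\begin{lemma}[Lists]\label{lem:list}
Assume $H(m,k,\gamma)$, and put $k_1=k\lambda+1$. Let $\calU$ be a set of $E$-power-free strings of length at most $\min(m,n)$. For each $q$ one can call some members of $\calU$ \emph{good} so that the following hold.
\begin{enumerate}
\item[(i)] Each member fails to be good with probability at most $2\gamma\log|\calU|$.
\item[(ii)] Let $u\ne u'$ be good, with longest common prefix of length $d$. Then $Z_{k_1}(u[0:a])\ne Z_{k_1}(u'[0:b])$ whenever $d<a\le|u|$ and $0\le b\le|u'|$.
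\end{enumerate}
\end{lemma}

The second lemma extends $H$ to a much larger scale at a polylogarithmic cost in the level.

\begin{lemma}[Changing scale]\label{lem:step}
Let $L\ge200\lambda$ be a multiple of $4$, and let $m\ge2L$. Then $H(m,k,\gamma)$ implies
\[
H\big(mL/4,\ 10^5\lambda^4k,\ 401\lambda^2(\gamma+EL/P)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:states} assuming Lemmas~\ref{lem:list} and~\ref{lem:step}]
We may assume $E\le n+1$ and $N\le2^{n+1}$. Put
\[
L=4\max\Big(50\lambda,\ \big\lceil2^{\sqrt{\lambda\log\lambda}}\big\rceil\Big),
\qquad J=\big\lceil\sqrt{\lambda/\log\lambda}\,\big\rceil,
\]
so that $(L/4)^J\ge n$. By Chebyshev's estimates for primes, we can choose $Q=E\cdot\log N\cdot\Gamma$ with $P\ge7\log N\cdot(402\lambda^2)^J\,EL$. In particular $Q\ge2L$.

By (Z1) the length of every loop is a multiple of $q>Q$, so $H(Q,1,0)$ holds. Each application of Lemma~\ref{lem:step} multiplies $\gamma+EL/P$ by at most $402\lambda^2$. After $J$ applications we obtain $H(n,k,\gamma)$ with $k=(10^5\lambda^4)^J=\Gamma$ and $\gamma\le1/(7\log N)$.

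Apply Lemma~\ref{lem:list} to $Y$. Each member is good with probability greater than $2/3$, so for some $q$ more than $2|Y|/3$ members are good. Of two distinct strings, at least one is longer than their common prefix. By (ii), the good members have distinct states at level $k\lambda+1=\Gamma$.
\end{proof}

Both lemmas use the fact that a higher-level state counts visits to lower-level states.

\begin{claim}[Counting visits]\label{clm:count}
Let $v$ range over the prefixes of one or two fixed strings of length at most $n$, and let $c_1,\dots,c_r$ be level-$k$ states. Consider the number of tuples $t_1<\dots<t_r<|v|$ such that point $t_i$ of $v$ has state $c_i$ for each $i$. Its parity is determined by $Z_{r(k\lambda+1)}(v)$. The same holds if the letter $v_{t_r}$ is also prescribed.
\end{claim}

\begin{proof}
There are at most $2^\lambda$ prefixes. By (F4), the indicator of state $c_i$ agrees on them, modulo $2$, with an integer statistic of $\tilde v$ of degree at most $k\lambda$. Multiply by these indicators and sum over positions, one index at a time, using (F1) and (F2).
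\end{proof}

\subsection{Proof of Lemma~\ref{lem:list}}

Append an end marker to each member of $\calU$ and form the prefix tree of the resulting strings. At each internal node choose a child with the most leaves and call it \emph{heavy}. A point $d$ of $u$ is \emph{light} if $u$ leaves the node $u[0:d]$ through a child that is not heavy. Each such step at least halves the number of leaves below, so $u$ has at most $\log|\calU|$ light points. For a light point $d$, let $u^{(d)}\in\calU$ be the string reached from $u[0:d]$ by always taking heavy children. None of this depends on $q$.

Call $u$ good if, for each of its light points $d$, neither $u$ nor $u^{(d)}$ has a $k$-loop covering $d$. Part (i) follows from a union bound.

For (ii), we first show that neither $u$ nor $u'$ has a $k$-loop covering $d$. This is immediate for a string for which $d$ is light, and $d$ is light for at least one of the two. Suppose then that $d$ is light for one string, $v'$, but not for the other, $v$, and that $v$ has a $k$-loop $(s,s')$ covering $d$. Since $v$ is good, none of the points $d,\dots,s'-1$ is light for $v$. Hence $v[0:s']$ is a prefix of $v'^{(d)}$. So $v'^{(d)}$ has the same loop, which contradicts the goodness of $v'$.

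Consequently, in each of $u$ and $u'$, the point $d$ is the only point with state $c=Z_k(u[0:d])$. Count the points that have state $c$ and are followed by the letter $u_d$. The count is $1$ in $u[0:a]$. It is $0$ in $u'[0:b]$, because $u'$ either ends at $d$ or continues with the other letter. By Claim~\ref{clm:count}, the two level-$k_1$ states differ. \qed

\subsection{Predicting the next letter}

The next claim holds for every string. The idea is that if the state often failed to predict the next letter, then splicing the string at equal states would produce more short strings than there are pairs of states.

\begin{claim}[Prediction]\label{clm:pred}
Let $w$ be a string of length $R$ over a finite alphabet, let $T\ge1$ be an integer, and put $y_i=S_T(w[0:i])\bmod2$. There is a function $g$ such that the number of $i<R$ with $g(y_i)\ne w_i$ is at most
\[
\frac{(R+1)\log(R+1)}{T}+\log(R+1)+2 .
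\]
\end{claim}

\begin{proof}
Let $w_R$ be a new symbol $\#$, and read indices modulo $R+1$. Then $y_{i+1}$ is a function of $(y_i,w_i)$. Choose $i_1$ uniformly. Given $i_j$, choose $i_{j+1}$ uniformly among the indices $i$ with $y_i=y_{i_j+1}$. Each $i_j$ is uniform.

Write $Y_j=y_{i_j}$ and $W_j=w_{i_j}$, and let $\beta=\mathrm H(W_1\mid Y_1)$, where $\mathrm H$ is entropy in bits. The variables $Y_1,W_1,\dots,W_{j-1}$ determine $Y_j$, and given them $i_j$ is uniform among the indices with $y_i=Y_j$. By the chain rule,
\[
\mathrm H(W_1,\dots,W_T\mid Y_1)=T\beta .
\]

On the other hand, $W_1\cdots W_T$ is determined by $Y_1$, $Y_{T+1}$ and the set of $j$ with $W_j=\#$. Indeed, the value of $Y$ is $y_R$ just before a $\#$ and $y_0$ just after it. So each maximal stretch without $\#$ has known initial and final values, hence a known $T$-signature modulo $2$. By (F3) this determines the stretch.

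Each event $W_j=\#$ has probability $1/(R+1)$, so its indicator has entropy at most $(\log(R+1)+2)/(R+1)$. Therefore
\[
T\beta\le\log(R+1)+T\cdot\frac{\log(R+1)+2}{R+1}.
\]
Let $g(y)$ be the most likely value of $W_1$ given $Y_1=y$. A distribution whose largest probability is $p$ has entropy at least $\log(1/p)\ge1-p$. So $g$ errs on at most $(R+1)\beta$ indices.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}

Assume $H(m,k,\gamma)$, and put
\[
T=10^4\lambda,\qquad k_1=k\lambda+1,\qquad k_2=T(k_1\lambda+1),\qquad k_3=k_2\lambda+1\le10^5\lambda^4k,
\]
and $\gamma'=400\lambda(\gamma+EL/P)$.

\begin{claim}\label{clm:most}
Let $z$ be $E$-power-free of length $\nu$, where $2L\le\nu\le\min(mL,n)$. With probability at least $1-\gamma'$, the points $0,\dots,\nu-1$ of $z$ have at least $0.95\nu$ distinct level-$k_2$ states.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:step} assuming Claim~\ref{clm:most}]
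Fix $u$ and $d$. A $k_3$-loop is a $k$-loop, so loops of length at most $m$ contribute probability at most $\gamma$. Every other relevant loop has length in $(r,2r]$ for some $r\in\{m,2m,4m,\dots\}$ with $r<\min(mL/4,n)$. There are at most $\lambda$ such values of $r$.

Fix one of them, and let $z=u[\max(0,d-2r):\min(|u|,d+2r)]$. A loop of length in $(r,2r]$ covering $d$ lies in $z$. So we may assume that $\nu=|z|$ satisfies $r<\nu\le4r$, and Claim~\ref{clm:most} applies. If its conclusion holds, then at most $0.1\nu<r$ of the points $0,\dots,\nu-1$ share their level-$k_2$ state with another of these points.

Now take any two points $s,s'$ of $z$ with $s'-s>r$. Some point in $\{s,\dots,s'-1\}$ has a state that is not shared. The number of earlier visits to that state is $0$ at $s$ and $1$ at $s'$. By Claim~\ref{clm:count}, the pair $(s,s')$ is not a $k_3$-loop.

The total probability is at most $\gamma+\lambda\gamma'\le401\lambda^2(\gamma+EL/P)$.
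\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:most}]
Let $h=2\lfloor\nu/(2L)\rfloor$, so that $\nu/(2L)\le h\le\nu/L\le m$. For $0\le t\le\nu-h$, let $u^t=z[t:t+h]$. We discard at most $0.05\nu$ of the points $t<\nu$ and show that the others have distinct states. First discard the points $t>\nu-h$, of which there are at most $h\le0.01\nu$.

\head{Conditions on the prime.} Consider the following conditions on $t$.
\begin{enumerate}
\item[(a)] The string $u^t$ is good, in the sense of Lemma~\ref{lem:list}, in the set of all the strings $u^{t'}$.
\item[(b)] The subword $z[t:t+h/2]$ occurs at no position $t'\ne t$ with $t'\equiv t\pmod q$.
\item[(c)] The points $t+h/2,\dots,t+h-1$ have at least $h/4$ distinct level-$k$ states.
\end{enumerate}
Condition (a) fails with probability at most $2\gamma\lambda$.

For (b), two occurrences at distance $\pi\le h/(2E)$ would give a subword of period $\pi$ and length $h/2+\pi\ge E\pi$, which contains an $E$th power. So there are at most $2E\nu/h\le4EL$ other occurrences. Each difference $t-t'$ has at most $\lambda$ prime factors, so (b) fails with probability at most $4EL\lambda/P$.

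If (c) fails, more than half of its $h/2$ points are covered by $k$-loops of length at most $m$. By Markov's inequality this has probability at most $2\gamma$.

The three probabilities sum to at most $\gamma'/100$. So with probability at least $1-\gamma'$, at most $0.01\nu$ points fail one of the conditions. Fix such a prime $q$ and discard these points.

\head{Sparse markers.} Mark each level-$k_1$ state of $z$ independently with probability $\min(1,40/h)$. Call a point $s<\nu$ \emph{marked} if its state is. The expected number of marked points is at most $40\nu/h$. If $t$ satisfies (c), the probability that none of $t+h/2,\dots,t+h-1$ is marked is at most $e^{-10}$. By Markov's inequality we can fix a marking with $R\le80\nu/h$ marked points, for which this event occurs for at most $4e^{-10}\nu<0.01\nu$ of the remaining points $t$. Discard those points.

\head{Prediction.} Let $w$ be the sequence of level-$k_1$ states of the marked points, in order. Apply Claim~\ref{clm:pred} to $w$. Since $R+1\le81\nu/h$ and $\log(R+1)\le\lambda$, the function $g$ errs at no more than $81\nu\lambda/(hT)+2\lambda$ marked points. Discard every $t$ for which $\{t,\dots,t+h-1\}$ contains an error. This removes at most
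\[
h\Big(\frac{81\nu\lambda}{hT}+2\lambda\Big)\le0.0081\nu+\frac{2\lambda\nu}{L}<0.02\nu
\]
points. In total we have discarded at most $0.05\nu$.

\head{The remaining states are distinct.} Suppose that remaining points $t\ne t'$ have the same level-$k_2$ state. Then they have the same level-$k_1$ state, and $t\equiv t'\pmod q$ by (Z1). By (b), the longest common prefix of $u^t$ and $u^{t'}$ has length $d<h/2$.

By Claim~\ref{clm:count}, the prefixes of $w$ formed by the marked points before $t$ and before $t'$ have the same $T$-signature $y$ modulo $2$. The marked states in $\{t,\dots,t+h-1\}$ and in $\{t',\dots,t'+h-1\}$ are predicted without error. So both sequences are produced from $y$ by repeatedly emitting $g(y)$ and replacing $y$ by $y(1+g(y))$. One sequence is therefore a prefix of the other; by symmetry, say the one for $t$.

There is a marked point $t+a$ with $h/2\le a<h$. It has the same level-$k_1$ state as some point $t'+b$ with $0\le b<h$. By (Z2),
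\[
Z_{k_1}(u^t[0:a])=Z_{k_1}(u^{t'}[0:b]).
\]
Since $a>d$ and both strings are good, this contradicts Lemma~\ref{lem:list}(ii).
\end{proof}

\section{Smoothed strings: Proof of Theorem~\ref{thm:smooth}}

Here the perturbation supplies the randomness, and one modulus $q$ suffices. The \emph{parity state} of $u$ consists of $|u|\bmod q$ together with, for each residue class modulo $q$, the parity of the number of ones of $u$ in that class.

\subsection{Populations}

Let $\calY$ be the set of candidates of $x^1,\dots,x^\ell$, and put $N=2n\ell+1$. Take a prime $q=O(\sigma^{-1}\log(N/\eta))$ with $(1-\sigma/2)^{q-1}\le\eta/N^2$. The level-$1$ state determines the parity state.

A nonempty candidate of length $t$ has the form $x^i[0:t-1]\,b$ for a bit $b$. Fix two such descriptions, or one and the empty string. Suppose their lengths $t\le t'$ are congruent modulo $q$, and let the second come from $x^j$. There are three cases.
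\begin{itemize}
\item If $t'<q$, the parity states determine both strings.
\item If $t=t'$ and both come from $x^j$, the strings are equal or differ only in the last bit. In the latter case their parity states differ.
\item Otherwise, the bits of $x^j$ in positions $t'-q,\dots,t'-2$ lie in $q-1$ different classes and are not used by the first candidate. Each takes either value with probability at least $\sigma/2$. So the parity states agree with probability at most $(1-\sigma/2)^{q-1}$.
\end{itemize}

By a union bound, with probability at least $1-\eta$ all distinct candidates have distinct level-$1$ states. Lemma~\ref{lem:transfer} then shows that $\calY$ is $O(q\log^2N\log n)$-spread, and Lemma~\ref{lem:alg} proves part (a).

\subsection{One string}

Now let $q=O(\log(n/\eta))$ be a power of two with $(2/3)^q\le\eta/n^2$, and put $\mu=\min(n,\,q\lceil2/\sigma\rceil)$.

Consider points $t<t'<n$ with $t'-t\ge\mu$. Each residue class has at least $2/\sigma$ positions in $\{t,\dots,t'-1\}$. If one of these is resampled, the parity of that class is uniform. So the two points have the same parity state with probability at most $((1+e^{-2})/2)^q\le\eta/n^2$. Hence, with probability at least $1-\eta$, for every parity state $c$ the set
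\[
T_c=\{t<n:\ x[0:t]\text{ has parity state }c\text{ and }x_t=1\}
\]
has diameter less than $\mu$. It suffices to find all the sets $T_c$.

\head{Recovering $T_c$ from moments.} A rescaled Chebyshev polynomial $\psi$ of degree $s_0=O(\sqrt\mu\log2\mu)$ has $\psi(0)=1$ and $|\psi|\le1/(5\mu)$ on $[1,2\mu]$. Suppose we know the moments $\sum_{t\in T_c}t^s$ for $s\le s_0$. If $T_c$ is nonempty, its mean locates an interval of at most $2\mu$ integers that contains it. Scan this interval from left to right. At position $t_0$, after subtracting from the moments the elements already found, we can compute $\sum_{t\in T_c,\,t\ge t_0}\psi(t-t_0)$. This is within $2/5$ of $\mathbf 1[t_0\in T_c]$, so it decides whether $t_0\in T_c$.

\head{Computing the moments.} Since $q$ is a power of two, $\Delta^q\phi\equiv0\pmod2$ for every integer function $\phi$ of period $q$. As in the proof of Lemma~\ref{lem:transfer}, the indicator of each value of $|u|\bmod q$ agrees modulo $2$ with an integer statistic of degree at most $q$, and so does each of the $q$ parities. By (F1), the indicator of parity state $c$ agrees modulo $2$ with an integer statistic $G_c$ of degree at most $q(q+1)$.

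Choose $e=O(s_0\log n)$ with $2^e>n^{s_0+1}$, and let
\[
A(z)=\sum_{i=e}^{2e-1}\binom{2e-1}{i}z^i(1-z)^{2e-1-i}.
\]
Then $z^e$ divides $A(z)$ and $(1-z)^e$ divides $1-A(z)$. So $A(G_c)$ is the indicator of $c$ modulo $2^e$, and
\[
\sum_{t\in T_c}t^s\equiv\sum_{t<n}A\big(G_c(x[0:t])\big)\,t^s\,x_t\pmod{2^e}.
\]
The left side lies in $[0,2^e)$. By (F1) and (F2), the right side is an integer statistic of $x$ of degree at most $k=O(q^2e)=O(\sigma^{-1/2}\log^5(n/\eta))$, which can be expanded in $2^{O(k)}$ operations.

By \eqref{eq:trace}, Hoeffding's inequality and rounding, $(n/\rho)^{O(k)}\log(2/\tau)$ traces give $S_k(x)$ exactly with probability at least $1-\tau$. There are $q2^q\le2^{O(k)}$ parity states to process. This proves part (b). \qed

\section{Lower bounds: Proof of Theorem~\ref{thm:lower}}

Suppose two distributions with disjoint supports have the same expected $k$-signature. By \eqref{eq:trace}, they give every trace of length at most $k$ the same probability. When $\rho=1/(2n)$, a trace is longer than $k$ with probability at most $(n\rho)^{k+1}\le2^{-k}$. So $\Omega(2^k)$ traces are needed to tell the distributions apart.

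We use Brandenburg's theorem \cite{Bra83} that there are $2^{\Omega(r)}$ cube-free (that is, $3$-power-free) binary strings of length $r$. By (F3), appending a common suffix preserves equality of expected signatures. We pad all strings to length $n$ with a cube-free suffix. This raises the largest exponent of a power by at most $3$: two copies can lie in the suffix, and one can straddle the boundary.

\head{Part (a).} Let $m=E-4$. Give the string $0^i10^{m-i}$ weight $2^{1-m}\binom mi$, with $i$ even in one distribution and odd in the other. For $|w|\le m$, the count $\binom{0^i10^{m-i}}{w}$ is a polynomial in $i$ of degree less than $m$. Its $m$th difference vanishes, so the expected $m$-signatures agree. After padding, the strings are $E$-power-free.

\head{Part (b).} We construct distinct strings $A_j,B_j$ of the same length $m_j=2^{O(j^2)}$ that agree on all subsequence counts of order less than $2^j$. Start with $A_0=0$ and $B_0=1$.

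A \emph{pattern} is a string $0001\,w\,1$ with $w$ cube-free. For patterns $a$ of length $r$, the moments $\sum_ia_ii^s$ with $s<2^j$ take at most $(r+1)^{4^j}$ joint values. So for some $r=O((j+1)4^j)$, two distinct patterns $a,b$ have the same moments. Obtain $A_{j+1}$ and $B_{j+1}$ from $a$ and $b$ by substituting $A_j$ for $0$ and $B_j$ for $1$.

Work with signatures of order $2^{j+1}-1$. Let $\alpha$ be that of $A_j$ and $\alpha+\Delta$ that of $B_j$. All monomials of $\Delta$ have degree at least $2^j$, so the signature of $A_{j+1}$ is $\alpha^r+\sum_ia_i\,\alpha^i\Delta\alpha^{r-1-i}$. Expanding in powers of $\alpha-1$ shows that $\alpha^i\Delta\alpha^{r-1-i}$ is a polynomial in $i$ of degree less than $2^j$. Hence $B_{j+1}$ has the same signature.

It remains to bound the repetitions. Call $A_j$ and $B_j$ the $j$-blocks. In a concatenation of patterns, $000$ occurs only at the start of a pattern. By induction on $j$, every occurrence of a $j$-block in a concatenation of $j$-blocks begins at a multiple of $m_j$.

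Let $v^e$ with $e\ge2$ be a subword of a $J$-block, and let $j<J$ be the largest index such that $m_j$ divides $|v|$. If $(e-1)|v|\ge2m_{j+1}$, then the first $e-1$ copies of $v$ contain a whole $(j+1)$-block. Its shift by $|v|$ is another occurrence, so $m_{j+1}$ divides $|v|$, a contradiction. Thus $e|v|<4m_{j+1}$, and $v^e$ meets at most five $(j+1)$-blocks. Aligning it with the $j$-blocks gives an $(e-1)$th power in a concatenation of at most five patterns. At most $25$ of its copies contain one of the fixed letters of these patterns, and each cube-free part contains at most two copies. So $e\le36$.

Take the largest $J$ with $m_J\le n$, so that $J=\Omega(\sqrt{\log n})$. After padding we have two distinct $40$-power-free strings of length $n$ with the same $(2^J-1)$-signature. \qed

\begin{thebibliography}{CDLSS21}\small
\bibitem[AAH+26]{AAH26} K.~Angal, R.~Ascoli, S.~X.~He, X.~He, L.~Post, A.~O.~Soe, and O.~Zhukova. Deck reconstruction for restricted word classes. arXiv:2610.41110, 2026.
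\bibitem[AHL02]{AHL02} N.~Alon, S.~Hoory, and N.~Linial. The Moore bound for irregular graphs. \emph{Graphs and Combinatorics} 18, 2002.
\bibitem[BCFSS19]{BCFSS19} F.~Ban, X.~Chen, A.~Freilich, R.~Servedio, and S.~Sinha. Beyond trace reconstruction: Population recovery from the deletion channel. \emph{FOCS}, 2019.
\bibitem[BCSS19]{BCSS19} F.~Ban, X.~Chen, R.~Servedio, and S.~Sinha. Efficient average-case population recovery in the presence of insertions and deletions. \emph{RANDOM}, 2019.
\bibitem[Bra83]{Bra83} F.-J.~Brandenburg. Uniformly growing $k$-th power-free homomorphisms. \emph{Theoretical Computer Science} 23, 1983.
\bibitem[BT94]{BT94} R.~Beigel and J.~Tarui. On ACC. \emph{Computational Complexity} 4, 1994.
\bibitem[BVW26]{BVW26} A.~Burudgunte, P.~Valiant, and H.~Wang. Quasipolynomial trace reconstruction. arXiv:2607.04073, 2026.
\bibitem[CDLSS21]{CDLSS21} X.~Chen, A.~De, C.~H.~Lee, R.~Servedio, and S.~Sinha. Polynomial-time trace reconstruction in the smoothed complexity model. \emph{SODA}, 2021. arXiv:2008.12386.
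\bibitem[CFL58]{CFL58} K.~T.~Chen, R.~H.~Fox, and R.~C.~Lyndon. Free differential calculus IV. \emph{Annals of Mathematics} 68, 1958.
\bibitem[DS03]{DS03} M.~Dud\'ik and L.~Schulman. Reconstruction from subsequences. \emph{J. Combin. Theory Ser. A} 103, 2003.
\bibitem[FK00]{FK00} W.~Foster and I.~Krasikov. An improvement of a Borwein--Erd\'elyi--K\'os result. \emph{Methods and Applications of Analysis} 7, 2000.
\bibitem[Kal73]{Kal73} L.~O.~Kalashnik. The reconstruction of a word from fragments. \emph{Numerical Mathematics and Computer Technology}, 1973.
\bibitem[KR97]{KR97} I.~Krasikov and Y.~Roditty. On a reconstruction problem for sequences. \emph{J. Combin. Theory Ser. A} 77, 1997.
\bibitem[Nar21]{Nar21} S.~Narayanan. Improved algorithms for population recovery from the deletion channel. \emph{SODA}, 2021.
\bibitem[OAI26a]{OAI26a} OpenAI. Uniform quasipolynomial-time trace reconstruction. Preprint, github.com/openai/math, October 2026.
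\bibitem[OAI26b]{OAI26b} OpenAI. Quantitative lower bounds for trace reconstruction. Preprint, github.com/openai/math, September 2026.
\bibitem[Rob89]{Rob89} J.~M.~Robson. Separating strings with small automata. \emph{Information Processing Letters} 30, 1989.
\bibitem[Sco97]{Sco97} A.~D.~Scott. Reconstructing sequences. \emph{Discrete Mathematics} 175, 1997.
\bibitem[ST83]{ST83} D.~Sleator and R.~Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.} 26, 1983.
\bibitem[Tod91]{Toda91} S.~Toda. PP is as hard as the polynomial-time hierarchy. \emph{SIAM J. Comput.} 20, 1991.
\end{thebibliography}
\end{document}
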